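# Modular categories with two Galois orbits, and transitive super-modular categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ng, Wang and Zhang classified the modular categories whose simple objects form one Galois orbit. We classify those with two orbits, up to transitive factors and finitely many exceptions. For any number $k$ of orbits we show that, once transitive factors are removed, at most $k-1$ primes divide the conductor. We also classify all transitive super-modular categories, which proves a conjecture of Ng, Wang and Zhang.

## 1. Known results and new results

All categories are over $\mathbb C$, and $\zeta_n=e^{2\pi i/n}$. The *conductor* of a modular category is the order of its $T$-matrix. A nontrivial modular category is *prime* if its only modular subcategories are $\mathrm{Vec}$ and itself. It is *transitive* if its simple objects form one Galois orbit.

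Let $\mathcal A_n$ be the adjoint subcategory of $\mathcal C(\mathfrak{sl}_2,n-2)$. Its simple objects are $X_a$, with $a$ odd and $1\le a<n$, and $\dim X_3=1+2\cos(2\pi/n)$. Its Müger center is trivial for odd $n$, is $\mathrm{sVec}$ for $4\mid n$, and is $\mathrm{Rep}(\mathbb Z/2)$ otherwise. For an odd prime $p$, let $\mathcal D_p$ be the modularization of $\mathcal A_{2p}$, which has rank $(p+3)/2$. A category is *of type* $\mathcal A_n$ or $\mathcal D_p$ if it is equivalent to a Galois conjugate of that category.

**Previous results.** Ng, Wang and Zhang [NWZ] proved that the transitive modular categories are exactly the Deligne products of categories of type $\mathcal A_p$ for distinct primes $p\ge5$.

Plavnik, Schopieray, Yu and Zhang [PSYZ] proved that a modular category with two orbits is $\mathcal T\boxtimes\mathcal B$, with $\mathcal T$ transitive. Here $\mathcal B$ is pointed of prime rank, an Ising category, a product of two Fibonacci categories, or a simple category with two orbits. They left the simple case open. They gave two infinite families and five sporadic examples, and left open whether the sporadic examples lie in infinite families.

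For super-modular categories, [NWZ] classified the split transitive ones and conjectured a list of the non-split s-simple ones. Classifications in low rank appear in [BGN+, BPRZ], and [Sch] develops Galois actions on braided categories in general. I know of no further progress on either classification problem.

**New results.**

**Theorem A.** *There is an effectively computable constant $P_0$ with the following property. Let $\mathcal C$ be a prime modular category with exactly two Galois orbits. Then its conductor $N$ is a power of a prime $p$, and one of the following holds.*

1. *$\mathcal C$ is pointed of rank $p$.*
2. *$\mathcal C$ is of type $\mathcal A_{p^2}$, with $p$ odd.*
3. *$\mathcal C$ is of type $\mathcal D_p$, with $p\ge7$.*
4. *$N\mid 2^{19}$, or $N\mid 3^9$, or $N=p\le P_0$.*

*Only finitely many categories fall under (4). Conversely, the categories in (1)–(3) are prime and have two orbits.*

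So, with finitely many exceptions, the factor $\mathcal B$ above is one of (1)–(3), and there is no further infinite family. I do not determine the finite set in (4).

**Theorem B.** *Let $\mathcal C$ be a modular category with $k$ Galois orbits and no subcategory of type $\mathcal A_p$, $p\ge5$ prime. Then at most $k-1$ primes divide its conductor.*

Subcategories of type $\mathcal A_p$ split off as Deligne factors, and removing a factor does not increase the number of orbits [NWZ, Lemma 2.1]. The case $k=1$ therefore gives the decomposition theorem of [NWZ].

**Theorem C.** *Every non-split s-simple transitive super-modular category is of type $\mathcal A_{2^j}$ with $j\ge3$. The transitive super-modular categories are exactly the products $\mathcal T\boxtimes\mathcal B$, where $\mathcal T$ is transitive modular and $\mathcal B$ is either $\mathrm{sVec}$ or of type $\mathcal A_{2^j}$, $j\ge 3$.*

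As in [NWZ], the transparent fermion may have dimension $+1$ or $-1$. The first sentence of Theorem C is the conjecture at the end of [NWZ].

## 2. Tools

### 2.1 Galois symmetry

Let $\mathcal C$ be modular, and let $V$ have an orthonormal basis $e_X$ indexed by the simple objects. Fix a linear lift $\rho$ of the projective representation of $\mathrm{SL}_2(\mathbb Z)$ on $V$. Lifts are unitary and differ by characters. Put
$$s=\rho\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad t=\rho\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
Then $t$ is a multiple of $T$. The matrix $s$ is a fourth root of unity times $\tilde s=S/\sqrt{\dim\mathcal C}$, and $s=\tilde s$ for a suitable lift. The characters of $K_0(\mathcal C)$ are the maps $X\mapsto s_{XW}/s_{\mathbf 1W}$.

By [DLN, Theorem II], $\rho$ factors through $\mathrm{SL}_2(\mathbb Z/n)$, where $n=\operatorname{ord}t$, and has entries in $\mathbb Q(\zeta_n)$. We regard $\rho$ as a representation of $\prod_p\mathrm{SL}_2(\mathbb Z_p)$, with restrictions $\rho_p$. We write $t_p$ for the $p$-part of $t$. Let $U(y)$, $L(y)$, $D(a)$ be the images of
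$$\begin{pmatrix}1&y\\0&1\end{pmatrix},\qquad \begin{pmatrix}1&0\\y&1\end{pmatrix},\qquad \begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix}.$$
For $a\in\widehat{\mathbb Z}^\times$, let $\sigma_a$ be an automorphism of $\mathbb C$ raising roots of unity to the power $a$. The same theorem says that $D(a)$ is a signed permutation matrix implementing the Galois action, and that
$$\sigma_a(s)=D(a)s=sD(a)^{-1}.\tag{1}$$
A *square class* is a set $\{\zeta^{a^2}:a\in\widehat{\mathbb Z}^\times\}$, where $\zeta$ is a root of unity. We use four consequences of these facts.

- **(G1)** The entry of $s$ between the signed basis vectors $D(a)^{-1}e_X$ and $D(b)^{-1}e_Y$ is $\sigma_{ab}(s_{XY})$.
- **(G2)** With $h_a=\operatorname{diag}(a,1)$, we have $\sigma_a(\rho(g))=\rho(h_agh_a^{-1})$. It suffices to check this on the two generators.
- **(G3)** The span $V_O$ of an orbit $O$ is induced from a character of a subgroup of the abelian group $D(\widehat{\mathbb Z}^\times)$, so it is multiplicity-free for that group. The spectrum of $t$ on $V_O$ is one square class. On any subrepresentation it is a union of square classes. The objects in the orbit of $\mathbf 1$ are self-dual.
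- **(G4)** No proper nonzero subrepresentation is spanned by basis vectors, because $s_{\mathbf 1X}\neq0$ for all $X$.

### 2.2 Representations of $\mathrm{SL}_2(\mathbb Z_p)$

We have $L(y)=sU(-y)s^{-1}$. If $u=1+yz$ is a unit, matrix multiplication gives
$$U(z)L(y)=L(y/u)\,D(u)\,U(z/u).\tag{2}$$

Consider a continuous representation $V$ of $\mathrm{SL}_2(\mathbb Z_p)$ in which $U(1)$ has order $n=p^\lambda>1$. By (2) with $z=n$, it is trivial on the principal congruence subgroup $\Gamma(n)$. If $m\mid n\mid m^2$, then $\Gamma(m)/\Gamma(n)$ is abelian. This gives the usual decomposition of Clifford theory,
$$V=\bigoplus_QV_Q,\qquad Q=q_0x^2+q_1xy+q_2y^2,\quad q_i\in\mathbb Z/(n/m),$$
where $U(m)$, $D(1+m)$, $L(m)$ act on $V_Q$ by $\zeta_{n/m}^{q_0}$, $\zeta_{n/m}^{-q_1}$, $\zeta_{n/m}^{-q_2}$. We say that $Q$ *occurs* if $V_Q\ne0$.

The conjugate of $U(m)$ by a matrix with first column $(x,y)$ acts on $V_Q$ by $\zeta_{n/m}^{Q(x,y)}$. Hence $g$ maps $V_Q$ onto $V_{Q\circ g^{-1}}$. Moreover:

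- **(Q1)** If $Q$ occurs and $(x,y)$ is primitive, then $\zeta_{n/m}^{Q(x,y)}$ is an eigenvalue of $U(m)$.
- **(Q2)** If $V$ comes from a modular category, then $\sigma_a$, applied to coordinates, maps $V_Q$ onto $V_{Q(x,ay)}$. This follows from (G2).

Let $p$ be odd, $n\in\{p,p^2\}$, and let $\omega$ be a primitive $n$-th root of unity. The *Weil representation* on $\mathbb C[\mathbb Z/n]$ is given by
$$t\delta_x=\omega^{x^2}\delta_x,\qquad s_{xy}=g^{-1}\omega^{-2xy},\qquad D(a)\delta_x=\left(\tfrac an\right)\delta_{x/a},$$
where $g=\sum_x\omega^{x^2}$. For $n=p^2$ we have $g=p$. For $n=p$ we have $g^2=\left(\frac{-1}p\right)p$, and we call the odd and even parts $\eta$ and $\xi$.

For $p\ge5$, the character table of $\mathrm{SL}_2(\mathbb F_p)$ gives the following list of irreducible representations with at most two square classes. In each of them the eigenvalues of $t$ are simple.

| representation | dimension | spectrum of $t$ |
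|---|---|---|
| trivial | $1$ | $\{1\}$ |
| $\eta$ | $(p-1)/2$ | the class of $\omega$ |
| $\xi$ | $(p+1)/2$ | $\{1\}$ and the class of $\omega$ |
| cuspidal | $p-1$ | both primitive classes |

The representations $\eta$ and $\xi$ are determined by their spectra.

**Lemma 1.** *Suppose the spectrum of $U(1)$ in a representation of $\mathrm{SL}_2(\mathbb Z_p)$ is one square class. Then the representation is scalar, or $p\ge5$ and it is a multiple of some $\eta$.*

*Proof.* Let $p$ be odd and $\lambda\ge2$, and take $m=n/p$. By (Q1), a form that occurs takes all its values on nonzero vectors in a single coset of $\mathbb F_p^{\times2}$. This is impossible, since a binary form over $\mathbb F_p$ is isotropic or represents every nonzero element.

Let $p=2$ and $\lambda\ge4$, and take $m=n/4$. A form that occurs takes the same odd value modulo $4$ on all primitive vectors. This contradicts $Q(1,1)+Q(1,-1)=2Q(1,0)+2Q(0,1)$.

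So $n\mid 8$ or $n\mid p$. For $p\le3$ it follows that $U(1)$ is scalar, and its conjugates generate the image. For $p\ge5$, use the table. ∎

### 2.3 Recognizing categories

For odd $n$, a ribbon category with the fusion rules of $\mathcal A_n$ is of type $\mathcal A_n$ ([FK, Corollary 8.2.7], [NWZ, Lemma 4.2]). These fusion rules are the Verlinde numbers of the unitary normalization of
$$(\varpi^{ab}-\varpi^{-ab})_{a,b\in\{1,3,\dots,n-2\}},\tag{3}$$
for any primitive $n$-th root of unity $\varpi$. Changing the signs of basis vectors changes Verlinde numbers only by signs. This is harmless, because fusion coefficients are nonnegative.

The next lemma adapts an argument from [NWZ, §6].

**Lemma 2.** *If $\rho_p$ is a multiple of $\eta$, then $\mathcal C$ has a subcategory with the fusion rules of $\mathcal A_p$.*

*Proof.* Realize $\eta$ with $\omega=(t_p)_{\mathbf{11}}$ and basis $u_a=(\delta_a-\delta_{-a})/\sqrt2$. Let $J\ni\mathbf 1$ index the basis vectors of $V$ on which $t_p=\omega$. Then $V=\eta\otimes\mathbb C^J$, and these vectors are the $u_1\otimes j$. Applying $D(\mathbb Z_p^\times)$ shows that the whole basis is $\{\pm u_a\otimes j\}$.

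We have $s=s^\eta\otimes s'$, where $s'$ is unitary and $s^\eta$ is proportional to (3). The Verlinde formula gives
$$N_{(a,\mathbf 1),(b,\mathbf 1)}^{(c,j)}=\pm N_{ab}^c(\mathcal A_p)\sum_l s'_{\mathbf 1l}\overline{s'_{jl}}=\pm\delta_{j\mathbf 1}N_{ab}^c(\mathcal A_p).\qquad∎$$

**Lemma 3.** *Let $X$ be an object of a ribbon fusion category with positive dimensions. Suppose that $X\otimes X\cong\mathbf 1\oplus X\oplus Y$, with three distinct simple summands, and that $d=\dim X=1+2\cos(2\pi/n)$ with $n\ge7$. Then $X$ generates a category of type $\mathcal A_n$ or, if $n\equiv2\pmod 4$, possibly the modularization of one.*

*Proof.* We follow the method of [MPS]. The object $X$ is symmetrically self-dual and its trivalent vertex is rotation invariant [MPS, §2 and Lemma 8.2]. Normalize the bigon to be $1$.

The space $\operatorname{End}(X\otimes X)$ has as a basis the identity $1$, the cup-cap $E$, and the projection $I$ onto $X$. A quarter turn exchanges $1$ with $E$, and exchanges $I$ with a diagram $H$. The linear relation among these four diagrams is unique up to scale, so it has the form
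$$H+\kappa I=\alpha(1+\kappa E),\qquad\kappa=\pm1.$$
Multiplying by $E$ gives $\alpha(1+\kappa d)=1$.

Suppose $\kappa=1$. Then $H^2=\alpha^2+\alpha^2(2+d)E+(1-2\alpha)I$. The diagram $H^2$ is a square, so it is rotation invariant. This gives a second relation $\alpha(1-E)=(1-2\alpha)(I-H)$, independent of the first, which is a contradiction.

Hence $H-I=(1-E)/(1-d)$. Together with the loop, tadpole and bigon relations, this relation presents the category of tensor powers of the second Jones–Wenzl projection in the Temperley–Lieb category at $q=e^{\pi i/n}$ (see [FeK] and [MST, Definition 2.11]). So there is a pivotal functor from its idempotent completion that sends the generator to $X$.

By positivity, objects of dimension zero are sent to zero. Negligible morphisms factor through such objects. We therefore obtain a tensor functor $F$ on $\mathcal A_n$ with $F(X_3)=X$.

The functor $F$ is faithful, and it is bijective on $\operatorname{End}(X_3\otimes X_3)$. So $c_{X,X}$ lifts to a braiding of $\mathcal A_n$ for which $F$ is braided. For $n\ge7$ the only braidings are the standard one and its complex conjugate [MPS, §8]. Finally, the image of a braided functor is the category of modules over a connected étale algebra in the Müger center of its source [DMNO, §3]. ∎

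## 3. Proof of Theorem B

Let $\Sigma$ be the set of square classes in the spectrum of $t$. By (G3), $|\Sigma|\le k$. A square class is a tuple of local square classes, one for each prime. Join two elements of $\Sigma$ by an edge labelled $p$ if they differ only at $p$.

An irreducible constituent of $\rho$ is a tensor product over the primes. Its square classes therefore form a product set, which is connected in this graph. If $\Sigma$ were disconnected, $V$ would be a sum of two subrepresentations with disjoint $t$-spectra. Both would be spanned by basis vectors, contrary to (G4).

So $\Sigma$ has a spanning tree, with at most $k-1$ edges. If $p$ labels no edge of this tree, the spectrum of $t_p$ is one square class. By Lemmas 1 and 2, $\rho_p$ is then scalar, and $p$ does not divide the order of $T=t/t_{\mathbf{11}}$. ∎

## 4. Proof of Theorem A

Let $\mathcal C$ be prime with two orbits. It has no subcategory of type $\mathcal A_\ell$ with $\ell\ge5$ prime, since these are modular and transitive. By §3, all but one of the $\rho_\ell$ are scalar. After twisting by a character we may assume that $\rho=\rho_p$ has level $n=p^\lambda$. Then $N\mid n$.

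By Lemmas 1 and 2 and (G4), $t$ has exactly two square classes, one for each orbit. We may assume $n>2$. Since $\sigma_{-1}$ fixes $\mathbf 1$,
$$\operatorname{rank}\mathcal C\le\tfrac32\varphi(n).\tag{4}$$

### 4.1 The primes $2$ and $3$

Put $k=\lfloor\lambda/2\rfloor$ and $m=p^{\lambda-k}$. Suppose that $p=2$ and $k\ge10$, or that $p=3$ and $k\ge5$. Some form $Q$ with $q_0$ a unit occurs. Let $\Delta\in\mathbb Z/p^k$ be its discriminant.

By (Q2), all the forms $Q(x,ay)$ occur, with discriminants $a^2\Delta$. An irreducible constituent containing one of them has a $t$-eigenvalue of order $n$. So its dimension is at least $\varphi(n)/4$ if $p=2$, and at least $\varphi(n)/2$ if $p=3$. All forms in one irreducible constituent have the same discriminant. By (4), the set $\{a^2\Delta\}$ has at most $6$ elements if $p=2$, and at most $3$ if $p=3$.

Hence $2^5\Delta=0$, respectively $3^2\Delta=0$. It follows that $32\mid\Delta$, respectively $27\mid\Delta$. Completing the square gives
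$$Q\equiv q_0(x+cy)^2\pmod{p^3}.$$
So $Q(x,1)$ takes values of valuation $0$, of valuation $2$, and of valuation at least $3$. By (Q1), $t$ has three square classes, a contradiction. Therefore $n\mid2^{19}$ or $n\mid3^9$.

### 4.2 The case $p\ge5$, $\lambda\ge2$

Take $m=n/p$, so that the forms have coefficients in $\mathbb F_p$.

**Step 1: every form that occurs is degenerate.** A nondegenerate isotropic form would give three square classes. A constituent containing an anisotropic form $Q$ has both primitive classes in its spectrum, so its dimension is at least $\varphi(n)$. The form $Q(x,2y)$ would also occur, and it has a different discriminant. There would then be two such constituents, contrary to (4).

**Step 2: the nonzero forms give an irreducible representation.** By Step 1 and (Q1), $t$ has eigenvalues of order $n$ on one orbit $O$, and $U(m)=1$ on the other orbit $O'$. The nonzero forms that occur are the $c_0\ell^2$, with $c_0$ fixed and $\ell$ any nonzero linear form. They form one $\mathrm{SL}_2$-orbit, so the spaces $V_Q$ have a common dimension $\mu$.

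Exactly $p(p-1)/2$ of these forms have $q_0\ne0$. The other $(p-1)/2$ have the shape $cy^2$. Writing $V^0$ for the space of the zero form, we get
$$|O|=\mu p(p-1)/2,\qquad |O'|=\mu(p-1)/2+\dim V^0.$$
Also $D(1+m)=1$ on $V_{O'}$, so $|O'|$ divides $\varphi(n)/p$.

By (G3), $|O|$ is $\varphi(n)/2$ or $\varphi(n)$. In the second case $|O'|=\varphi(n)/p$, and $\sigma_{-1}$ would fix no simple object. Thus $|O|=\varphi(n)/2$ and $\mu=p^{\lambda-2}$, and $t$ has simple spectrum on $V_O$. Every constituent of $\bigoplus_{Q\ne0}V_Q$ contains this whole spectrum, so that sum is irreducible.

By Clifford theory, the sum is induced from the irreducible representation $V_{cy^2}$ of the stabilizer $J$ of $cy^2$. The image of $J$ is generated by $D(-1)$, $U(\mathbb Z_p)$, $D(1+p\mathbb Z_p)$ and $L(p\mathbb Z_p)$.

**Step 3: $U(p^{\lambda-2})=1$ on $V_{O'}$.** On $V_{cy^2}$ we have $U(m)=D(1+m)=1$. So $U(p^{\lambda-2})$ commutes there with $D(1+p)$ and, by (2), with $L(p)$. By Schur's lemma it acts on $V_{cy^2}$ by a $p$-th root of unity $\beta_c$.

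Both $\sigma_2$ and $D(2)$ map $V_{cy^2}$ onto $V_{4cy^2}$. The first preserves the eigenspaces of the diagonal matrix $U(p^{\lambda-2})$, so $\beta_{4c}=\beta_c$. The second gives $\beta_{4c}^4=\beta_c$. Thus $\beta_c^3=1$, and so $\beta_c=1$. The claim follows from (G3).

**Step 4: $\lambda=2$.** Suppose $\lambda\ge3$ and put $z=p^{\lambda-3}$. By (2) and Step 3, on $V_{cy^2}$ we have
$$L(-pj)\,U(z)\,L(pj)=\zeta_p^{cj^2}\,D(1+p^{\lambda-2})^j\,U(z).$$
On this space $D(1+p^{\lambda-2})$ and $U(z)$ commute and have order dividing $p$. Evaluate on a common eigenvector and let $j$ vary. A quadratic polynomial takes $(p+1)/2$ values on $\mathbb F_p$, so $U(z)$ has at least $(p+1)/2$ distinct eigenvalues on $V_{O'}$. But a square class of $p$-th roots of unity has at most $(p-1)/2$ elements.

**Step 5: identification.** Now $t=1$ on $V_{O'}$, so $V^0$ is a trivial representation. By (G3) it has dimension at most $1$. Since $(p+1)/2$ does not divide $p-1$, we get $V^0=0$. So $V$ is induced from a character of $J$. This character is trivial on $U(\mathbb Z_p)$ and $D(1+p\mathbb Z_p)$, is nontrivial on $L(p)$, and has a value $\kappa=\pm1$ at $-1$.

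Every such character occurs in a Weil representation modulo $p^2$, on a vector $\sum_x(\zeta_p^{jx}+\kappa\zeta_p^{-jx})\delta_{px}$. So $V$ embeds in the part of parity $\kappa$, where the primitive eigenvalues of $t$ are simple.

The operator $s$ maps $V_{cy^2}$ onto $V_{cx^2}\subset V_O$. So the $O'\times O'$ block of $s$ vanishes, and $\mathbf 1\in O$. Reading off a diagonal entry in the Weil representation gives
$$s_{\mathbf{11}}=(\varpi+\kappa\varpi^{-1})/p$$
for a primitive $p^2$-th root of unity $\varpi$. By (G1), $\sum_{X\in O}|s_{\mathbf 1X}|^2=1-1/p$. Hence $\sum_{Y\in O'}|s_{\mathbf 1Y}|^2=1/p$.

Fix $Y\in O'$ and put $\beta=ps_{\mathbf 1Y}=\dim(Y)\,ps_{\mathbf{11}}$. This is an algebraic integer, and it is fixed by $\sigma_{1+p}$ because $D(1+p)e_Y=e_Y$. Write $\beta=\sum_{j\bmod p}b_j\zeta_p^j$ with $b_j\in\mathbb Z$. Then
$$2p=\operatorname{Tr}_{\mathbb Q(\zeta_p)/\mathbb Q}|\beta|^2=p\sum b_j^2-\Big(\sum b_j\Big)^2.$$
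So $p\mid\sum b_j$. Subtracting a constant from all the $b_j$, we may assume $\sum b_j=0$. Then $\sum b_j^2=2$, that is, $\beta=\zeta_p^i-\zeta_p^j$.

By (1), $\bar\beta=\kappa\beta$. This forces $\kappa=-1$ and $j=-i$. By (G1), up to the signs of basis vectors, $s$ is proportional to (3) with $n=p^2$. So $\mathcal C$ is of type $\mathcal A_{p^2}$.

### 4.3 The case $n=p\ge7$, with $1$ an eigenvalue of $t$

Let $O'$ be the orbit on which $t=1$, and let $O$ be the other orbit. The table gives $V=\xi^a\oplus\eta^b\oplus\mathrm{triv}^c$, where $\xi$ and $\eta$ lie in the same Weil representation. By (G4), $a\ge1$. Since $V_{O'}$ is multiplicity-free, $a=1$ and $c\le1$. Since $|O|\le p-1$, we have $b\le1$.

The projection onto $\xi$ commutes with every $D(a)$, so it has constant norm on the basis vectors of an orbit. Its squared norm is therefore $1/(1+b)$ on $O$ and $1/(1+c)$ on $O'$. For $X\in O$ and $Y\in O'$, the Weil formulas give
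$$|s_{XY}|^2=\frac2{p(1+b)(1+c)},\qquad s_{YY}=\frac{g^{-1}+c}{1+c},\qquad s_{XX}=\begin{cases}(\varpi+\varpi^{-1})/g,&b=0,\\ \varpi/g,&b=1,\end{cases}$$
where $\varpi$ is a primitive $p$-th root of unity. We may take one of $X,Y$ to be $\mathbf 1$, and then $s_{XY}^2$ is real. As $\sqrt{\pm2p}\notin\mathbb Q(\zeta_p)$, we get $b\ne c$.

If $(b,c)=(1,0)$, all entries of $s$ have the same absolute value. So every simple object has Frobenius–Perron dimension $1$, and $\mathcal C$ is pointed of rank $p$.

Now let $(b,c)=(0,1)$. If $\mathbf 1\in O'$, then $\dim(X)^2=|(1+g)/2|^{-2}$ is an algebraic integer. So $(1+g)/2$ is a unit. Its norm is $(1\mp p)/4$, which rules this out for $p\ge7$. Thus $\mathbf 1\in O$, and $s_{\mathbf 1Y}=\pm1/g$.

Regard $x_a=\left(\frac ap\right)D(a)^{-1}e_{\mathbf 1}$ as plus or minus a simple object. By (G1), the characters of $K_0(\mathcal C)$ send
$$x_a\longmapsto\frac{\varpi^{aw}+\varpi^{-aw}}{\varpi^w+\varpi^{-w}},$$
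with $w\in\mathbb F_p^\times$ for the orbit $O$ and $w=0$ for the orbit $O'$. Hence $x_3^2=1-x_3+x_5$. So $X=-x_3$ is a simple object, and $X\otimes X$ has the three distinct simple summands $\mathbf 1$, $X$, $x_5$.

The largest character value of $X$ is $1+2\cos(\pi/p)$, and it is attained on $O$. So a Galois conjugate of $\mathcal C$ has positive dimensions, and Lemma 3 applies with $n=2p$. The rank of $\mathcal C$ is $(p+3)/2$, which is less than the rank $p$ of $\mathcal A_{2p}$. Therefore $\mathcal C$ is of type $\mathcal D_p$.

### 4.4 The case $n=p\ge7$, with two primitive classes

We show that $p$ is bounded. Let $O$ be the orbit of $\mathbf 1$. Then $|O|=(p-1)/2$, and $t$ has simple spectrum on $V_O$. By the table and (G4), $V=\pi\oplus\eta^b$, where $\pi$ is cuspidal, $b\le1$ and $V_O\subset\pi$.

In the Kirillov model [PS], $\pi$ has an orthonormal $t$-eigenbasis indexed by $\mathbb F_p^\times$. Up to phases of rows and columns, the entries of $s$ in this basis are $p^{-1/2}K(xw)$, where
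$$K(u)=p^{-1/2}\sum_{z\in\mathbb F_{p^2},\ z^{p+1}=u}\nu(z)\,\zeta_p^{\,z+z^p}.$$
Here $\nu$ is a character of $\mathbb F_{p^2}^\times$. Irreducibility under $\mathrm{SL}_2(\mathbb F_p)$ means that $\nu^{2(p-1)}\neq1$.

**Lemma 4.** *Let $\Omega$ be a coset of $\mathbb F_p^{\times2}$.*

*(i) We have $|K|\le2$. As $p\to\infty$, the numbers $|K(x)|$, $x\in\Omega$, equidistribute for the measure $\frac1\pi\sqrt{4-u^2}\,du$ on $[0,2]$, effectively and uniformly in $\nu$.*

*(ii) For every $w\in\mathbb F_p^\times$,*
$$\Big|\sum_{x\in\Omega}\overline{K(x)}\,\big(|K(x)|^2-2\big)\,K(xw)\Big|\le4\sqrt p.$$

*Proof.* By [Ka, Theorems 4.1.1 and 8.8.5], $-K$ is the trace function of a lisse sheaf $\mathcal F$ on $\mathbb G_m$, of rank $2$ and pure of weight $0$. Geometrically it is the Kloosterman sheaf with characters $\nu,\nu^p$. It is tame at $0$ with these local characters, and both its slopes at $\infty$ are $1/2$. In particular it is geometrically irreducible.

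Wild inertia at $\infty$ contributes an element of order $p\ge7$ to the projective geometric monodromy group. So that group is not $A_4$, $S_4$ or $A_5$. If it normalized a torus, $\mathcal F$ would be geometrically isomorphic to its twist by the quadratic Kummer sheaf. Comparing characters at $0$ would then give $\nu^{2(p-1)}=1$. Hence the geometric monodromy group contains $\mathrm{SL}_2$, and all symmetric powers of $\mathcal F$ are geometrically irreducible.

Consider a lisse sheaf on $\mathbb G_m$ of weight $0$ and rank $R$ that is tame at $0$, has slopes at most $1/2$, and has no geometrically trivial constituent. By the Grothendieck–Ogg–Shafarevich formula and [De], the sum of its traces is at most $\frac R2\sqrt p$ in absolute value. Apply this to the following sheaves and to their quadratic twists:
$$\mathrm{Sym}^{2j}\mathcal F\otimes(\det\mathcal F)^{-j}\quad(j\ge1),\qquad \big(\mathrm{Sym}^3\mathcal F\otimes(\det\mathcal F)^{-1}\big)^\vee\otimes[\times w]^*\mathcal F.$$
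The traces of the first family are the even Chebyshev polynomials of the second kind in $|K|/2$, which proves (i). The last sheaf is a tensor product of irreducible sheaves of different ranks, and it gives (ii). ∎

**Normalizing the matrix.** For $X\in O$ and any simple object $W$ we have
$$\tilde s_{XW}=\alpha_X\beta_W\,p^{-1/2}K(xw),\qquad|\alpha_X|=1,\quad|\beta_W|\le1.$$
Here $X\mapsto x$ is a bijection onto a coset $\Omega$, and $W\mapsto w$ is at most two-to-one. Rescale $x$ and $w$ so that the Frobenius–Perron column has $w=1$. The entries of this column are nonzero real numbers of one sign. So we may take $\alpha_X=\overline{K(x)}/|K(x)|$.

Define $\phi\in V$ by $\phi_X=|K(x)|^3-2|K(x)|$ on $O$, and by zero elsewhere. Lemma 4(ii) gives
$$|(\tilde s\phi)_W|\le4\quad\text{for all }W.\tag{5}$$
The first and third moments of the measure in Lemma 4(i) are $\frac8{3\pi}$ and $\frac{64}{15\pi}$. Hence
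$$\sum_X\phi_X=-\Big(\frac8{15\pi}+o(1)\Big)p.\tag{6}$$

**Frobenius–Schur indicators.** Let $\iota\in V$ be the vector of second indicators. Its entries are $\pm1$ on self-dual objects and $0$ elsewhere, so $\|\iota\|^2\le2p$. Bantay's formula [NS, Theorem 7.5] reads
$$\iota_X=\sum_{A,B}N_{AB}^X\,\tilde s_{\mathbf 1A}\tilde s_{\mathbf 1B}\,(t_{AA}/t_{BB})^2.$$
Since $p$ is odd, $st^2s=U(-\tfrac12)D(\tfrac12)\,s\,U(-\tfrac12)$. So there is $Z\in O$ with $|(\tilde st^2\tilde s)_{\mathbf 1W}|=|\tilde s_{ZW}|$ for all $W$. The Verlinde formula now gives
$$\iota_X=\sum_W\overline{\tilde s_{XW}}\,\frac{|\tilde s_{ZW}|^2}{\tilde s_{\mathbf 1W}}=N_{ZZ^*}^X\ge0.$$
(As far as I know, this identity for odd conductor goes back to [CG].) Thus $\iota_X=1$ on $O$. Writing $x_1$ for the label of $\mathbf 1$, we also get
$$|(\tilde s\iota)_W|=\frac{|\tilde s_{ZW}|^2}{|\tilde s_{\mathbf 1W}|}\le\frac4{\sqrt p\,|K(x_1w)|}.\tag{7}$$

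**The contradiction.** Put $\delta=10^{-4}$. By Lemma 4(i), for large $p$ at most $2\delta p$ objects $W$ have $|K(x_1w)|<\delta$. Use Cauchy–Schwarz for these objects and (7) for the others. By unitarity and (5),
$$\Big|\sum_X\phi_X\Big|=|\langle\tilde s\phi,\tilde s\iota\rangle|\le4\sum_W|(\tilde s\iota)_W|\le8\sqrt\delta\,p+\frac{32\sqrt p}\delta=(0.08+o(1))\,p.$$
Since $8/(15\pi)>0.16$, this contradicts (6) once $p$ exceeds an effective constant $P_0\ge5$.

### 4.5 Conclusion

We have shown that one of (1)–(4) holds. In case (4) the level $n$ is bounded, so the rank is bounded by inequality (4). There are finitely many modular categories of each rank [BNRW].

For the converse, the pointed case is clear. The category $\mathcal A_{p^2}$ is prime [NWZ, Lemma 4.1]. By (3), its two orbits are $\{X_a:p\nmid a\}$ and $\{X_a:p\mid a\}$.

For $\mathcal D_p$, use its $S$-matrix [KO, §7]. There are $(p-1)/2$ characters sending $X_3$ to the distinct conjugates of $1+2\cos(\pi/p)$, and they form one orbit. The other two send $X_3$ to $-1$. They take the irrational values $\pm(1\pm g)/2$ on the summands of $X_p$, so they form a second orbit.

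If $\mathcal D_p$ were not prime, it would have a nontrivial transitive factor by [NWZ, Lemma 2.1]. Its character values lie in $\mathbb Q(\zeta_p)$, so this factor would be of type $\mathcal A_p$. But $(p-1)/2$ does not divide $(p+3)/2$ for $p\ge7$. ∎

## 5. Proof of Theorem C

Let $\mathcal C$ be super-modular, with transparent fermion $f$. Put $\varepsilon=\dim f=\pm1$, so that $\theta_f=-\varepsilon$. Let $\Pi\ni\mathbf 1$ be a set of representatives of the pairs $\{X,fX\}$, and put $r=|\Pi|$. The matrix
$$\hat s=\sqrt{2/\dim\mathcal C}\;(S_{XY})_{X,Y\in\Pi}$$
is symmetric and unitary. Its columns give the characters of $K_0(\mathcal C)$ with $f\mapsto\varepsilon$.

The category is *transitive* if these characters are Galois conjugate. It is *split* if it is the product of a modular category and $\mathrm{sVec}$. It is *s-simple* if it is not pointed and has no super-modular subcategory strictly between $\langle f\rangle$ and itself.

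Assume that $\mathcal C$ is transitive. Then $\hat s$ is real, so $X^*\in\{X,fX\}$. As $X$ and $fX$ differ in twist or in dimension, all simple objects are self-dual. By [NWZ, §7], the only invertible objects are $\mathbf 1$ and $f$, and every fusion subcategory containing $f$ is super-modular. If $\varepsilon=1$, the Frobenius–Perron character is conjugate to the dimension, so we may assume that dimensions are positive.

### 5.1 A modular extension

**Lemma 5.** *$\mathcal C$ is a ribbon subcategory of a $\mathbb Z/2$-graded modular category $\mathcal M=\mathcal M_0\oplus\mathcal M_1$, in which $\mathcal M_0=\mathcal C$ is the centralizer of $f$.*

*Proof.* For $\varepsilon=1$ this is [JFR, Corollary 1.2]. Let $\varepsilon=-1$. The main theorem of [JFR] gives $\mathcal M$ as a nondegenerate braided category, and we must extend the ribbon twist $\theta$.

We may *stack* $\mathcal M$ with any minimal extension $\mathcal N$ of $\mathrm{sVec}$. This means replacing it by the de-equivariantization of $(\mathcal M_0\boxtimes\mathcal N_0)\oplus(\mathcal M_1\boxtimes\mathcal N_1)$ by $f\boxtimes f$.

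If $f$ fixes every simple object $X\in\mathcal M_1$, stack with an Ising category, with non-invertible object $\sigma$. Then $X\boxtimes\sigma$ splits into two simple objects, and $f$ exchanges them because $c_{f,f}=-1$. So we may assume that $f$ moves some simple object of $\mathcal M_1$.

Write $c^2$ for the double braiding. The maps $c^2_{A,X}(\theta_A\otimes1)$, for $A\in\mathcal C$ and $X\in\mathcal M_1$, make the identity functor of $\mathcal M_1$ into a $\mathcal C$-module autoequivalence. The bimodule category $\mathcal M_1$ is invertible [ENO], so this autoequivalence is right multiplication by an invertible object of $\mathcal C$. That object is not $f$, so it is $\mathbf 1$. Hence $\theta$ extends to $\mathcal M_1$ in such a way that
$$\kappa_{X,Y}=\theta_{X\otimes Y}^{-1}\,c^2_{X,Y}\,(\theta_X\otimes\theta_Y)$$
is the identity whenever $X$ or $Y$ lies in $\mathcal C$.

The family $\kappa$ satisfies the $2$-cocycle identity. So it defines an automorphism of the $\mathcal C$-module equivalence $\mathcal M_1\boxtimes_{\mathcal C}\mathcal M_1\to\mathcal C$, which must be a scalar. Rescaling $\theta$ on $\mathcal M_1$ makes this scalar $1$. Now $\theta$ is a twist on $\mathcal M$.

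The ratio $\theta_{X^*}/\theta_X$ is a monoidal automorphism of the identity functor that is trivial on $\mathcal C$. It is therefore a constant sign on $\mathcal M_1$. If the sign is $+1$, the twist is ribbon. If it is $-1$, stack with the pointed category on $\mathbb Z/4$ with quadratic form $\zeta_8^{j^2}$ and twist $i^j\zeta_8^{j^2}$. This twist equals $1$ on the fermion and also has sign $-1$. So the product twist descends, and it is ribbon. ∎

Choose the lift $\rho$ for $\mathcal M$ with $s=\tilde s$. Put
$$W_j^\pm=\operatorname{span}\{e_X\pm\varepsilon e_{fX}:X\in\mathcal M_j\}.$$
We have $S_{fX,Y}=\varepsilon(-1)^{\deg Y}S_{XY}$. So $s$ preserves $W_0^+$ and $W_1^-$, and exchanges $W_0^-$ with $W_1^+$. The operator $t^2$ preserves all four spaces. Hence so does the closure of $\Gamma(2)$, which contains all diagonal matrices and all $\mathrm{SL}_2(\mathbb Z_p)$ with $p$ odd.

Let $W=W_0^+$, with basis $w_X=(e_X+\varepsilon e_{fX})/\sqrt2$ for $X\in\Pi$. On $W$, the matrix of $s$ is $\hat s$, and the $D(a)$ form a transitive group of signed permutations satisfying (1). So (G1) holds on $W$, and $W$ is multiplicity-free for the $D(a)$. For odd $p$, the spectrum of $t_p$ on $W$ is one square class, so Lemma 1 applies to $\rho_p|_W$.

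### 5.2 If $\varepsilon=-1$, then $\mathcal C$ is split

Here $\theta_f=1$, so $t$ preserves $W$ and Lemma 1 applies at every prime. By multiplicity-freeness, $W$ is a character times a tensor product of representations $\eta$ at distinct primes. In particular $t_{\rm odd}=\prod_{p\neq2}t_p$ has simple spectrum on $W$.

On $W_0^-$, the operator $t_{\rm odd}$ has the same diagonal entries as on $W$. By Lemma 1, these two spaces are isomorphic as representations of $\prod_{p\ne2}\mathrm{SL}_2(\mathbb Z_p)$, through a diagonal unitary matrix.

The $2$-adic factor of $s$ maps $W_0^-$ onto $W_1^+$ and commutes with $t_{\rm odd}$. So it is monomial in the natural bases. Consequently the matrix of $s\colon W_0^-\to W_1^+$ is obtained from $\hat s$ by permuting rows and multiplying rows and columns by phases.

The rows of this matrix give the characters of $K_0(\mathcal C)$ with $f\mapsto1$. These characters are therefore the maps $X\mapsto u_X\chi(X)$, where $\chi$ runs over the characters with $f\mapsto-1$. The phases $u_X$ do not depend on $\chi$, and they satisfy $u_{\mathbf 1}=1$ and $u_{fX}=-u_X$. Comparing structure constants gives
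$$u_Z\big(N_{XY}^Z+N_{XY}^{fZ}\big)=u_Xu_Y\big(N_{XY}^Z-N_{XY}^{fZ}\big).$$
If $N_{XY}^Z\ne0$, taking absolute values gives $N_{XY}^{fZ}=0$, and then $u_Z=u_Xu_Y$. Self-duality gives $u_X=\pm1$. So $u$ is a $\mathbb Z/2$-grading in which $f$ is odd, and $\mathcal C$ is split.

### 5.3 The case $\varepsilon=1$

Let $\mathcal C$ be non-split and s-simple.

**Odd primes.** Suppose that $\rho_p|_W$ is a multiple of $\eta$. The proof of Lemma 2 applies to $W$ and to the coefficients $N_{XY}^Z+N_{XY}^{fZ}$. It gives a subcategory containing $f$ whose fusion rules modulo $f$ are those of $\mathcal A_p$. By s-simplicity, this subcategory is $\mathcal C$.

Choose the lift $X$ of $X_3$ that satisfies $X\subset X\otimes X$. Then $X$ generates a modular category of type $\mathcal A_p$, by Lemma 3 if $p\ge7$ and by [FK] if $p=5$. So $\mathcal C$ is split, a contradiction.

Thus $\rho_p|_W$ is scalar for every odd $p$. These characters have order dividing $3$, so $D(\mathbb Z_p^\times)$ acts trivially on $W$. By (1), the entries of $\hat s$ lie in $\mathbb Q(\zeta_{2^\infty})$. From now on $U$, $L$, $D$ refer to $\rho_2$, restricted to $W$.

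The group $\mathbb Z_2^\times/\{\pm1\}$ acts transitively on $\Pi$. So $r\ge2$ is a power of $2$, and $\Pi$ is a torsor for
$$G=\mathbb Z_2^\times/\pm(1+4r\mathbb Z_2).$$
Put $x=\hat s_{\mathbf{11}}$, $x_a=\sigma_a(x)$ and $v_a=D(a)^{-1}w_{\mathbf 1}$.

**The sign of $D(1+4r)$.** This operator is diagonal and commutes with a transitive group, so it equals $\pm1$. Suppose it equals $1$. Then $\hat s=(x_{ab})_{a,b\in G}$ in the basis $v_a$. Let $\chi$ be the quadratic character of $G$. The number $\gamma=\sum_a\chi(a)x_a$ is an eigenvalue of $\hat s$, so $\gamma=\pm1$. But $\sigma_a(\gamma)=\chi(a)\gamma$, a contradiction. Hence $D(u)=-1$ for all $u\equiv1+4r\pmod{8r}$.

**The twists.** We have $U(2)v_a=\zeta^{a^2}v_a$ for a root of unity $\zeta$ of $2$-power order. Taking $a=1+4r$ gives $\zeta^{8r}=1$.

If $\zeta^{4r}=1$, then $U(r)$ is scalar and $U(8r)=L(8r)=1$. Then (2) with $z=r$ and $y=4$ gives $D(1+4r)=1$, which is false. So $\zeta$ has order $8r$, and $U(2)$ has simple spectrum.

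**An anticommutation relation.** We have $U(16r)=L(16r)=1$. So (2) gives
$$U(z)L(y)=-L(y)U(z)\qquad\text{if }y,z\in4\mathbb Z_2\text{ and }yz\in4r\mathbb Z_2^\times.$$
For $0<j<r/2$, it follows that $L(4j)$ anticommutes with an invertible diagonal matrix, and so has zero diagonal. Its $(\mathbf 1,\mathbf 1)$ entry gives
$$\sum_{a\in G}x_a^2\,\zeta^{-2j(a^2-1)}=0\qquad(0<j<r/2).$$
For $j=0$ this sum equals $1$. Average over $0\le j<r/2$. Only the terms with $a^2\equiv1\pmod{4r}$ survive, so
$$x^2+x_{1+2r}^2=2/r.$$

**Determining $\hat s$.** Put $\alpha=\sqrt{r/2}\,(x+ix_{1+2r})\in\mathbb Q(\zeta_{2^\infty})$. Then $\alpha\bar\alpha=1$. Since $U(2)$ has simple spectrum,
$$8r\,x=\sum_{j=0}^{8r-1}\zeta^{-j}\operatorname{tr}\big(\hat s\,U(2j)\big),$$
which is an algebraic integer. So $\alpha$ is integral away from $2$. There is only one prime above $2$, and complex conjugation fixes it. Since $\alpha\bar\alpha=1$, the valuation of $\alpha$ there is $0$. By Kronecker's theorem, $\alpha$ is a root of unity.

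We have $\sigma_{1+4r}(\alpha)=-\alpha$, so $\alpha$ has order $8r$. Then $q=i\alpha$ also has order $8r$, and
$$x=\frac{q-q^{-1}}{i\sqrt{2r}}.$$
By (G1), up to the signs of basis vectors, $\hat s$ is proportional to $(q^{ab}-q^{-ab})$ with $a,b\in\{1,3,\dots,2r-1\}$.

**Identifying $\mathcal C$.** Let $X$ be the object labelled $3$. Use the quantum integer identity $[3]^2=1+[3]+[5]$, and replace $X$ by $fX$ if necessary. We obtain
$$X\otimes X\cong\mathbf 1\oplus X\oplus Y,\qquad\dim X=1+2\cos\frac{2\pi}{4r},$$
with $Y\not\cong\mathbf 1$ simple. Also $Y\not\cong X$, because no fusion category has the rule $X^2=1+2X$ [Os]. By Lemma 3, $X$ generates a category of type $\mathcal A_{4r}$. This has rank $2r$, so it is all of $\mathcal C$. The first assertion of Theorem C follows.

### 5.4 The full classification

By [NWZ, §7], a transitive super-modular category is a product over $\mathrm{sVec}$ of s-simple transitive ones. Moreover, a product of two super-modular categories over $\mathrm{sVec}$ is transitive if and only if both are transitive and their fields $\mathbb Q(\dim)$ intersect in $\mathbb Q$.

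For type $\mathcal A_{2^j}$ this field is $\mathbb Q(\cos(2\pi/2^j))$, which contains $\sqrt2$. So at most one factor is non-split. The split factors contribute a transitive modular category $\mathcal T$.

Conversely, categories of type $\mathcal A_{2^j}$ are transitive [NWZ, §7], and $\mathcal T$ has odd conductor. The same criterion shows that $\mathcal T\boxtimes\mathcal B$ is transitive. ∎
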